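# Converse theorems for Takagi's key variety

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Fano threefolds have terminal singularities, and the genus of $X$ is $h^0(-K_X)-2$.

### Known results

Takagi [T, Thm. 1.1] constructs a factorial Gorenstein variety $\mathscr H^{13}_{\mathbb A}$ of codimension 4. It contains the $C_2$ cluster variety of Coughlan and Ducat [CD]. Building on their work, he obtains from it quasi-smooth Fano threefolds in 109 numerical classes [T, Cor. 7.6].

For one class he proves a converse [T, Thm. 1.3(2)]. Let $X$ be a prime Fano threefold of genus 3 whose only singularities are three points of type $\frac12(1,1,1)$. If its Sarkisov link is of type No. 5.4 in [T02], then $X$ is a linear section of $\mathscr H^{12}_{\mathbb P}\subset\mathbb P(1^{14},2^3)$.

The later papers [T24, T26] construct further examples and links. I know of no converse for the other 108 classes. Coughlan and Ducat describe their threefolds only as special subfamilies of the Hilbert scheme.

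We extend the converse in two directions. In genus 3 we remove the hypotheses on the link, on the number of half-points and on the Gorenstein singularities. For arbitrary weights we prove that the threefolds obtained from $\mathscr H^{13}_{\mathbb A}$ fill open subsets of moduli.

### The key varieties

Fix $n\ge2$. Let $S$ be the polynomial ring in the variables $u_i$ and $x_i=(x_{i1},x_{i2})^T$ for $1\le i\le n$, and $p_\alpha$ for $\alpha\in\{1,2\}^n$. Put
$$f=\sum_\alpha p_\alpha x_{1\alpha_1}\cdots x_{n\alpha_n},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M_{ij}=\Big(\frac{\partial^2f}{\partial x_{ia}\partial x_{jb}}\Big)_{a,b}.$$
Let $\nabla_if$ be the gradient of $f$ in $x_i$. Let $I\subset S$ be generated by the entries of
$$g_i=u_iJx_i+\nabla_if,\qquad h_{ij}=u_iu_j+\det M_{ij}\quad(i<j).$$
Set $H=S/I$ and $\mathscr H_n=\operatorname{Spec}H$. For $n=3$, the substitution $x_i=J\boldsymbol x_i$ gives exactly Takagi's equations, so $\mathscr H_3=\mathscr H^{13}_{\mathbb A}$.

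### New results

**Theorem A.** Let $X$ be a $\mathbb Q$-factorial Fano threefold of genus 3 with $\operatorname{Pic}X=\mathbb Z(-2K_X)$. Suppose its non-Gorenstein points are $n\ge2$ points of type $\frac12(1,1,1)$.

Then $n\le4$, and the anticanonical ring of $X$ is a quotient of $\mathbb C[y_0,\dots,y_4,u_1,\dots,u_n]$, where $\deg y_k=1$ and $\deg u_i=2$. There are linear forms $x_{ia}(y)$ and forms $p_\alpha(y)$ of degree $4-n$ such that one of the following holds.

**(a)** The ideal of relations is generated by the $g_i$ and $h_{ij}$.

**(b)** We have $n\ge3$ and $x_1+x_2+x_3=0$. For some quadric $t(y)$, the ideal is generated by
$$g_i+tJx_j,\qquad u_i(u_j-t)+\det(M_{ij}+tJ),$$
together with, if $n=4$,
$$g_4+(x_1^TJx_2)\,\tau,\qquad u_iu_4+\det(M_{i4}+Jx_j\tau^T).$$
Here $(i,j)$ runs over $(1,2),(2,3),(3,1)$. If $n=4$, then $\tau$ is a pair of linear forms and $t=\tau\cdot x_4$.

Case (a) with $n=3$ is the conclusion of [T, Thm. 1.3(2)]. Numerical possibilities for $n$ were listed in [T02]. The new content is the determination of the equations in every case.

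Now give the variables of $S$ arbitrary integer weights $w$ such that $f$ is homogeneous, of degree $e$ say, and $w(u_i)=e-w(x_{i1})-w(x_{i2})$. Let $P$ be a positively graded polynomial ring and $\phi:S\to P$ a graded homomorphism. Let $F=(F_1,\dots,F_c)$ be a homogeneous regular sequence in $P$, possibly empty. Put
$$A=P/(F),\qquad R=A/\phi(I)A.$$
We call $R$ an **$\mathscr H_n$-section** if $\dim R=\dim A-n-1$. It is **quasi-smooth** if $\operatorname{Spec}R$ is smooth outside the vertex.

These sections include the weighted complete intersections of [T, Cor. 7.6]. There $\phi$ sets some of the $p_\alpha$ equal to constants, and the weights are those of [T, §7].

**Theorem B.** Let $R$ be a quasi-smooth $\mathscr H_n$-section, and suppose $X=\operatorname{Proj}R$ has dimension at least $n$.

1. Fix $P$, $w$ and the degrees of $F$. The pairs $(\phi,F)$ defining quasi-smooth sections form an open subset $\mathcal U$ of an affine space. The map from $\mathcal U$ to the Hilbert scheme of graded quotients of $P$ is smooth. In particular, every small graded deformation of $R$ is an $\mathscr H_n$-section.
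2. Let $R'$ be a finitely generated positively graded algebra with a homogeneous regular sequence $z_1,\dots,z_r$ such that $R'/(z)\cong R$. Then $R'$ is an $\mathscr H_n$-section for the same $w$.
3. Let $n=3$. Let $\sigma$ be the list of the nine variables $u_i,x_{ia}$, and put $\delta=w(p_{111})+w(p_{222})$. Then the Picard number of $X$ is
$$\rho(X)=1+\dim(R/\sigma R)_{-\delta}.$$
In particular, $\rho(X)=1$ whenever $\delta>0$.

**Corollary C.** For each of the 109 classes of [T, Cor. 7.6], the quasi-smooth $\mathscr H_3$-sections with the given weights and degrees form a dense open subset of an irreducible component of the moduli stack of Fano threefolds. This component is unirational. The same holds whenever the anticanonical ring of a Fano threefold is a quasi-smooth $\mathscr H_3$-section.

So the converse holds for the general member of all 109 deformation families. I do not claim it for every special member, nor that these are the only families with the given Hilbert series.

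Earlier criteria for primality are in [CD] and [T, Cor. 4.11]. The latter assumes positive weights and that $X\cap\{u_1=0\}$ is prime. The formula in (3) needs neither assumption.

Theorem B rests on the following result, whose second sentence is new already for Takagi's variety.

**Theorem D.** For every $n\ge 2$, the ring $H$ is a Gorenstein UFD of dimension $2^n+2n-1$ and codimension $n+1$. Its module of differentials $\Omega$ satisfies $\operatorname{Ext}^i_H(\Omega,H)=0$ for $i\ne0,3$, and in particular $\mathscr H_n$ is rigid.

Three ideas are borrowed. The ring $H$ is a parallel Kustin–Miller unprojection in the sense of Neves and Papadakis [NP]. The use of Ext-vanishing to control deformations of specializations goes back to Herzog [He] and Buchweitz. The passage to a quartic containing planes in §5 follows [T, §5.5].

## 2. The ring $H$

Let $M$ be any $2\times2$ matrix. Since $J^2=-1$ and $MJM^T=(\det M)J$, we have
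$$v'(vJx+Mx')+MJ(v'Jx'+M^Tx)=(vv'+\det M)Jx.\tag{2.1}$$
Euler's formula and (2.1) give
$$x_i\cdot g_i=f,\qquad u_jg_i+M_{ij}Jg_j=h_{ij}Jx_i.\tag{2.2}$$

Put $B=\mathbb C[p,x]$ and $B_i=\mathbb C[p,x_j:j\ne i]$. Grade $S$ by $\mathbb Z^n$ with
$$\deg p_\alpha=0,\qquad \deg x_{ia}=\mathbf e_i,\qquad \deg u_i=(1,\dots,1)-2\mathbf e_i.$$
The ideal $I$ is homogeneous for this grading. It is also homogeneous for the positive weights $w(p_\alpha)=w(x_{ia})=1$, $w(u_i)=n-1$.

**Lemma 2.1.** The ring $H$ is a Cohen–Macaulay domain of dimension $\dim B-1$, and
$$H=B/(f)\ \oplus\bigoplus_{i,\ m\ge1}u_i^mB_i.\tag{2.3}$$

*Proof.* The relations rewrite $u_ix_{ia}$ and $u_iu_j$ in terms of lower degree in $u$. So the right side of (2.3) spans $H$.

The polynomial $f$ is irreducible. In the graded domain $D=(B/f)[x_{11}^{-1},\dots,x_{n1}^{-1}]$, the equations $g_i=0$ have a unique solution $u_i$, which is nonzero. By (2.2) these solutions satisfy $h_{ij}=0$, so we get a graded map $H\to D$. Each summand of (2.3) injects into $D$, and different summands occupy different multidegrees. This proves (2.3) and shows $H\subset D$.

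By (2.3), the initial ideal of $I$ for the degree in $u$ is $(f,\ u_ix_{ia},\ u_iu_j\ (i<j))$. Its quotient ring is an extension of $B/(f)$ by $\bigoplus_i u_iB_i[u_i]$. Both are Cohen–Macaulay of dimension $\dim B-1$. Hence so is this flat degeneration, and so is $H$. ∎

Define ideals of $H$ by
$$I_i=(x_{i1},x_{i2}),\qquad \mathfrak j=I_1\cdots I_n+\sum_iu_iI_i,\qquad \mathfrak p_{ij}=I_i+I_j+(u_k:k\ne i,j).$$
Since $\nabla_if=-u_iJx_i$ in $H$, the ideal $\mathfrak j$ is generated by all partial derivatives of $f$. It lies in every $I_k$. From the equations,
$$H_{ij}:=H/\mathfrak p_{ij}=\mathbb C[p,\ x_k\ (k\ne i,j),\ u_i,u_j]/(u_iu_j+\det M_{ij}).$$
This is a hypersurface domain of dimension $\dim H-2$.

**Lemma 2.2.** The ideals $I_i$ and $\mathfrak j$ have height 2. The ring $H$ is a Gorenstein UFD, and $\mathscr H_n$ is smooth wherever some $u_i\ne0$.

*Proof.* Consider a point of $\mathscr H_n$ with $x_1=0$. If $u_j\ne0$ for some $j\ne1$, then $g_j$ and the $h_{jk}$ force the point into $V(\mathfrak p_{1j})$. Otherwise it lies in $\{\nabla_1f=0\}\subset\operatorname{Spec}B_1[u_1]$. This locus also has dimension $\dim H-2$, because the two entries of $\nabla_1f$ are coprime. This gives the heights.

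Outside $\bigcup V(I_i)$, the variety $\mathscr H_n$ is isomorphic to $\{f=0\}\subset(\mathbb A^2\setminus0)^n\times\mathbb A^{2^n}$. This is a vector bundle over $(\mathbb A^2\setminus0)^n$, so it is smooth with trivial class group. Thus $H$ is normal and factorial. It is Gorenstein by Murthy's theorem [BH, 3.3.19].

Finally, the equations $g_i$ and $h_{ij}$ give $H[u_i^{-1}]=B_i[u_i^{\pm1}]$. ∎

In particular, $x_{i1},x_{i2}$ is a regular sequence in $H$.

## 3. The modules $\operatorname{Ext}^i(\Omega,H)$

For $K\subset\{1,\dots,n\}$ define
$$\mathfrak p_\emptyset=\mathfrak j,\qquad \mathfrak p_{\{i\}}=I_i,\qquad \mathfrak p_K=\sum_{i<j\text{ in }K}\mathfrak p_{ij}\quad(|K|\ge2).$$
These ideals increase with $K$. So the modules $C^k=\bigoplus_{|K|=k}H/\mathfrak p_K$ form a complex, with the alternating sums of the natural projections as differentials.

For $|K|\ge3$ we have $H/\mathfrak p_K=S/(\sigma_K)$. Here $\sigma_K$ is the list of the $n+2|K|$ variables $u_1,\dots,u_n$ and $x_{ia}$ with $i\in K$.

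**Lemma 3.1.** The complex $0\to C^0\to C^1\to\dots\to C^n\to0$ is exact. In particular, $\bigcap I_i=\mathfrak j$.

*Proof.* Fix $a\in\mathbb Z^n$ with $H_a\ne0$. By (2.3), after renumbering, $H_a$ is spanned over $\mathbb C[p]$ by the products of $u_1^m$ with monomials of degree $c_j$ in $x_j$ for each $j$. The integers $m,c_j\ge0$ depend only on $a$, and $mc_1=0$.

Put $Z=\{j:c_j=0\}$. Then $(H/\mathfrak p_K)_a=0$ unless $K\subset Z$.

We also use the following observation. The function $a_i+a_j$ is nonnegative on the degrees of all variables, and positive on those of the generators of $\mathfrak p_{ij}$. So $(\mathfrak p_{ij})_a=0$ whenever $a_i+a_j=0$.

* **$Z=\emptyset$.** Then $H_a\subset I_1\cdots I_n$, and all terms vanish in degree $a$.
* **$|Z|=1$.** We may assume $Z=\{1\}$, so $a_1\le0$. A monomial of degree $a$ divisible by an entry of $x_1$ must then be divisible by $u_1$. Hence $(I_1)_a=\mathfrak j_a$, which is exactness.
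* **$|Z|\ge2$ and $m=0$.** Then $(H/\mathfrak p_K)_a=H_a$ for every $K\subset Z$. We get the augmented cochain complex of a simplex.
* **$|Z|\ge2$ and $m>0$.** Then $(H/\mathfrak p_K)_a=H_a$ if $K\subset\{1,j\}$ for some $j\in Z\setminus\{1\}$. Any other $K\subset Z$ has $u_1\in\mathfrak p_K$ and contributes zero. We get the augmented cochain complex of a star graph.

Simplices and star graphs are contractible. ∎

The next proposition completes the proof of Theorem D.

**Proposition 3.2.** We have $\operatorname{Ext}_H^i(\Omega,H)=0$ for $i\ne0,3$. For every weighting $w$ there is a graded exact sequence
$$0\to\operatorname{Ext}^3_H(\Omega,H)\to C^3(e)\to\dots\to C^n(e)\to0.$$

*Proof.* Let $\widetilde\Omega$ be the quotient of $\Omega_S\otimes H$ by the entries of the $dg_i$. Let $N$ be the kernel of $\widetilde\Omega\to\Omega$. It is generated by the $dh_{ij}$, and it is torsion by (2.2).

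*Step 1: the module $\widetilde\Omega$.* By (2.2), $x_i\cdot dg_i=df$ in $\Omega_S\otimes H$.

Suppose $\sum v_i\cdot dg_i$, with $v_i\in H^2$, has no $du$ terms. Then $v_i\cdot Jx_i=0$, so $v_i=c_ix_i$ with $c_i\in H$, and
$$\textstyle\sum v_i\cdot dg_i=(\sum c_i)\,df.\tag{3.1}$$
Since $df\neq0$, we obtain a free resolution
$$0\to\{c\in H(-e)^n:\textstyle\sum c_i=0\}\to H^{2n}\to\Omega_S\otimes H\to\widetilde\Omega\to0.$$
It gives $\operatorname{Ext}^i(\widetilde\Omega,H)=0$ for $i\ge3$, and
$$\operatorname{Ext}^2(\widetilde\Omega,H)=\Big(\bigoplus_i(H/I_i)\epsilon_i\Big)\Big/H\textstyle\sum\epsilon_i=(C^1/C^0)(e).$$

A 1-cocycle of the dual complex is a tuple $(v_i)$ for which $b=v_i\cdot x_i$ is independent of $i$. Then $b\in\bigcap I_i=\mathfrak j$, so $b=\theta(f)$ for some derivation $\theta:S\to H$. Subtracting the coboundary $(\theta g_i)$, we may assume $b=0$. Then $v_i=c_iJx_i$, which is the coboundary of $\sum c_i\,\partial/\partial u_i$. Thus $\operatorname{Ext}^1(\widetilde\Omega,H)=0$.

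*Step 2: $N\cong\bigoplus_{i<j}H_{ij}$.* Taking $du$ coefficients defines a map $\lambda:\widetilde\Omega\to\bigoplus(H/I_i)\,du_i$. We claim that $\lambda$ is injective on torsion.

A torsion element of $\ker\lambda$ has a representative $\eta$ with no $du$ terms. By (3.1), $\eta=c\,df$ with $c\in\operatorname{Frac}H$. Then $c\,\mathfrak j\subset H$. As $H$ is normal and $\mathfrak j$ has height 2, we get $c\in H$. Hence $\eta=0$ in $\widetilde\Omega$, which proves the claim.

The element $\lambda(dh_{ij})=u_j\,du_i+u_i\,du_j$ is killed by $\mathfrak p_{ij}$. Indeed, $u_jI_j\subset I_i$ and $u_ju_k=-\det M_{jk}\in I_i$ for $k\ne i,j$, and likewise with $i,j$ exchanged. This gives a surjection $\bigoplus H_{ij}\to\lambda(N)\cong N$.

The associated primes of the source are the $\mathfrak p_{ij}$. Localized at $\mathfrak p_{ij}$, the source is a field, and the map is nonzero because $u_j\notin\mathfrak p_{ij}\supset I_i$. So the surjection is injective.

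*Step 3: the connecting map.* The rings $H$ and $H_{ij}$ are graded Gorenstein. So $\operatorname{Ext}^q_H(H_{ij},H)$ is isomorphic to $H_{ij}$ for $q=2$ and vanishes otherwise. The long exact sequence gives $\operatorname{Ext}^q(\Omega,H)=0$ for $q=1$ and $q\ge4$, and
$$0\to\operatorname{Ext}^2(\Omega,H)\to(C^1/C^0)(e)\xrightarrow{\ \beta\ }\bigoplus_{i<j} H_{ij}\to\operatorname{Ext}^3(\Omega,H)\to0.$$

For $k\ne i,j$, the element $\beta_{ij}(\epsilon_k)$ of the domain $H_{ij}$ is killed by $I_k$, so it is zero. Since $\sum\epsilon_k=0$, we have $\beta_{ij}(\epsilon_j)=-\beta_{ij}(\epsilon_i)$. Call this element $b_{ij}$.

Then $H_{ij}/(b_{ij})$ is a quotient of $\operatorname{Ext}^3(\Omega,H)$, so it is supported on the singular locus of $\mathscr H_n$. By Lemma 2.2 its support lies in $\{u_i=u_j=0\}$, which has codimension 2 in $\operatorname{Spec}H_{ij}$. By Krull's principal ideal theorem, $b_{ij}$ is a unit.

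Taking the homogeneous elements $b_{ij}$ as generators identifies $\beta$ with the differential $(C^1/C^0)(e)\to C^2(e)$. Lemma 3.1 finishes the proof. ∎

## 4. Proofs of Theorem B and Corollary C

Let $R$ be as in Theorem B. Put $d=\dim R\ge n+1$, and let $U$ be $\operatorname{Spec}R$ minus the vertex.

The $S$-module $H$ is perfect of grade $n+1$, and $\phi(I)A$ has the same grade. By generic perfection [BV, Thm. 3.5], the minimal resolution of $H$ stays exact after tensoring with $A$. Thus $R=H\otimes_S^{\mathbf L}A$, and $R$ is Gorenstein.

At a point of $U$, the differentials of $F$ and $\phi(I)$ have rank $c+n+1$. So the differentials of $I$ have rank at least $n+1$ at the image point. Hence $U$ maps into the smooth locus of $\mathscr H_n$.

For $|K|=3$, localizing Proposition 3.2 at $\mathfrak p_K$ shows that $\operatorname{Ext}^3(\Omega,H)$ is nonzero there. So $\mathscr H_n$ is singular along $V(\sigma_K)$ for all $|K|\ge3$. Since $I\subset(\sigma_K)$, the ideal $\sigma_KA$ is either the unit ideal or primary to the vertex.

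The ring $A$ is Cohen–Macaulay of dimension $d+n+1$. Depth sensitivity of Koszul homology therefore gives
$$H_j(\sigma_K;A)=0\qquad\text{for } |K|\ge 3,\quad j>2|K|-1-d.\tag{4.1}$$

**Lemma 4.1.** Every $S$-linear map $I\to R$ is the restriction of a derivation $S\to R$.

*Proof.* Resolve $\Omega$ by finite free $H$-modules, and $A$ by a bounded complex of flat $S$-modules. This gives
$$\mathbf R\mathrm{Hom}_H(\Omega,R)=\mathbf R\mathrm{Hom}_H(\Omega,H)\otimes_S^{\mathbf L}A.$$
The complex $\operatorname{Hom}(\Omega,H)\otimes^{\mathbf L}_SA$ has no cohomology in positive degrees. So Proposition 3.2 gives
$$\operatorname{Ext}_H^i(\Omega,R)=H^i\big(C^{\ge3}\otimes^{\mathbf L}_SA\big)(e)\qquad(i\ge1),\tag{4.2}$$
where $C^k$ sits in degree $k$.

The terms contributing to $i=1$ are the modules $H_{k-1}(\sigma_K;A)$ with $|K|=k\ge 3$. They vanish by (4.1), because $k\le n<d$. Hence $\operatorname{Ext}^1_H(\Omega,R)=0$.

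The kernel of $I/I^2\to\Omega_S\otimes H$ is supported on the singular locus. Its image under any map to $R$ is supported at the vertex, and so is zero. Thus any map $I\to R$ factors through the image of $I/I^2$ in $\Omega_S\otimes H$. It extends to $\Omega_S\otimes H$ because $\operatorname{Ext}^1_H(\Omega,R)=0$. ∎

**Lemma 4.2.** Let $T$ be a local Artin $\mathbb C$-algebra with a grading, possibly trivial. Let $\mathfrak t\subset T$ be a homogeneous ideal killed by the maximal ideal. Let $R_T=(P\otimes T)/\mathfrak a$ be a flat graded deformation of $R$. Then every deformation of $(\phi,F)$ over $T/\mathfrak t$ that defines $R_T/\mathfrak tR_T$ lifts to one that defines $R_T$.

*Proof.* Choose any graded lift $\phi_T:S\to P\otimes T$. It induces an $S$-linear map $I\to\mathfrak tR_T=\mathfrak t\otimes R$ of degree zero. By Lemma 4.1 this is the restriction of a derivation, which we may take of degree zero.

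Lift this derivation to $\mathfrak t\otimes P$ and subtract it from $\phi_T$. Then $\phi_T(I)\subset\mathfrak a$. Next lift the deformed $F_i$ to homogeneous elements of $\mathfrak a$. By flatness and Nakayama's lemma, these elements and $\phi_T(I)$ generate $\mathfrak a$. ∎

**Proof of B(1).** In the affine space of all pairs $(\phi,F)$, the conditions $\dim A\le\dim P-c$ and $\dim R\le d$ are open. Where they hold, the pulled-back resolution is exact. So the Hilbert function is constant there and the family is flat. Quasi-smoothness is then also an open condition.

We obtain a morphism from $\mathcal U$ to the Hilbert scheme of graded quotients of $P$ [HS]. Lemma 4.2 is the infinitesimal criterion for its smoothness. ∎

**Proof of B(2).** Write $R'=P[z]/\mathfrak a$. It is flat over $\mathbb C[z]$. Apply Lemma 4.2 successively to $T=\mathbb C[z]/(z)^m$. This gives graded lifts $\phi':S\to P[z]$ and $F'$ such that $\phi'(I)$ and $F'$ lie in $\mathfrak a+(z)^m$.

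Take $m$ larger than the degrees of $F$ and of the generators of $I$. Then $\phi'(I)$ and $F'$ lie in $\mathfrak a$, and they generate it by the graded Nakayama lemma. The sequence $F'$ is regular because $(z,F')$ is. Finally $\dim R'=d+r$, which is the required dimension. ∎

**Proof of B(3).** Now $n=3$ and $d\ge4$, so $H^1(U,\mathcal O)=H^2(U,\mathcal O)=0$.

The smooth variety $U$ is cut out in the smooth locus of $\mathscr H_3\times\operatorname{Spec}P$, away from the vertex, by $F$ and the 17 equations of the graph of $\phi$. Their number equals the codimension, so the conormal bundle is trivial. Hence
$$H^1(U,\Omega_U)=H^1(U,\phi^*\Omega)=H^2_{\mathfrak m}(\Omega\otimes^{\mathbf L}_HR),$$
where $\mathfrak m$ is the ideal of the vertex. By local duality, the graded dual of this module is $\operatorname{Ext}_H^{d-2}(\Omega,\omega_R)$.

The module $\omega_H$ is generated by the residue of $dx\,dp/f$, since this form vanishes nowhere outside $\bigcup V(I_i)$. So the resolution of $H$ ends with $S(-\kappa)$, where $\kappa=e+\sum w(u_i)$. It follows that $\omega_R=R\otimes\omega_A(\kappa)$.

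The weights of the nine variables in $\sigma$ sum to $3e$. By (4.2) and self-duality of the Koszul complex,
$$\operatorname{Ext}_H^{d-2}(\Omega,\omega_R)=H_{5-d}(\sigma;\omega_A)(e+\kappa)=\operatorname{Ext}_A^{d+4}(A/\sigma A,\omega_A)(\kappa-2e).$$
All three terms vanish if $\sigma A=A$. We have $\kappa-2e=2e-\sum w(x_{ia})=\delta$ and $\dim A=d+4$. Dualizing gives
$$H^1(U,\Omega_U)\cong(R/\sigma R)(-\delta).$$

On the smooth orbifold $\mathcal X=[U/\mathbb C^*]$ we have the Euler sequence
$$0\to\Omega_{\mathcal X}\to\Omega_U\to\mathcal O\to0.$$
Its connecting map sends $1$ to $c_1(\mathcal O(1))\ne0$. Thus $h^{1,1}(\mathcal X)=1+\dim H^1(U,\Omega_U)_0$. Since $H^2(X,\mathcal O)=0$, the exponential sequence and Hodge theory for projective orbifolds give $\rho(X)=h^{1,1}(\mathcal X)$. ∎

**Proof of Corollary C.** Let $X$ be a Fano threefold whose anticanonical ring is a quasi-smooth $\mathscr H_3$-section.

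Over the irreducible base $\mathcal U$, the orbifolds $[U/\mathbb C^*]$ form a smooth proper family, so their stabilizer types are constant. The equality $\omega_R=R(-1)$ depends only on the degrees. Hence all members are Fano threefolds with the same singularities as $X$, and the sections are their anticanonical rings.

Conversely, consider a $\mathbb Q$-Gorenstein family through any of these members. By Kawamata–Viehweg vanishing, its relative anticanonical algebra is flat and commutes with base change. Lifting generators presents this algebra, near the given fibre, as a family of graded quotients of $P$. By B(1), the image of $\mathcal U$ in the Hilbert scheme is open. So all nearby fibres come from $\mathcal U$.

The image of $\mathcal U$ in the moduli stack is therefore open and irreducible. Its closure is an irreducible component, dominated by the rational variety $\mathcal U$. ∎

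**Remark 4.3.** Part (2) extends [T, Thm. 1.3(2)] to all dimensions. Suppose a projectively Cohen–Macaulay $m$-fold in $\mathbb P(1^{m+2},2^3)$ has one of Takagi's threefolds of type 5.4 as a linear section. Then it is a linear section of $\mathscr H^{12}_{\mathbb P}$, or a cone over one. If it is not a cone, then $m\le12$.

**Remark 4.4.** For $n=3$ the dimension hypothesis in (2) is sharp. Take $w(p_\alpha)=0$ and $w(x_{ia})=w(u_i)=1$. Then $\mathbb P^2\times\mathbb P^2$, and hence the sextic del Pezzo surface, is an $\mathscr H_3$-section. The surface is also a hyperplane section of $(\mathbb P^1)^3$. That threefold has $\rho=3$, so by (3) it is not a section for these weights.

## 5. Proof of Theorem A

We use one result of Takagi's earlier classification [T02, preprint version, Thm. C = Cor. 8.3]. Let $X$ be a $\mathbb Q$-factorial Fano threefold with $\operatorname{Pic}X=\mathbb Z(-2K_X)$ and $h=h^0(-K_X)\ge4$, whose non-Gorenstein points are $n$ points of type $\frac12(1,1,1)$. Then $X$ is anticanonically embedded in $\mathbb P(1^h,2^n)$. We need only the consequence that $\mathcal O_X(-K_X)$ is globally generated.

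Twice any Weil divisor on $X$ is Cartier. So $K_X$ generates $\operatorname{Cl}X$ modulo torsion, and every member of $|-K_X|$ is a prime divisor.

**Step 1: a quartic with $n$ planes.** Let $Y\to X$ be the blow-up of the $n$ points, with exceptional divisors $E_i\cong\mathbb P^2$. Put $L=-K_Y$. Then $|L|$ is free, $L|_{E_i}=\mathcal O(1)$ and $E_i|_{E_i}=\mathcal O(-2)$. Riemann–Roch gives $(-K_X)^3=4+n/2$, so $L^3=4$.

Let $\psi:Y\to W\subset\mathbb P^4$ be the morphism given by $|L|$. It maps $E_i$ isomorphically onto a plane $\Pi_i=\{x_i=0\}$, where $x_i$ is a pair of linear forms. Since distinct members of $|-K_X|$ have no common component,

$(*)$ no prime divisor of $Y$ other than the $E_i$ maps into a plane.

The hypersurface $W$ has degree 2 or 4. A quadric threefold containing a plane is covered by planes, contrary to $(*)$. So $W=\{G=0\}$ is a quartic and $\psi$ is birational. As $K_Y\sim\psi^*K_W$, the conductor of the normalization of $W$ is zero, so $W$ is normal.

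Every curve contracted by $\psi$ meets some $E_i$, because $-K_X$ is ample. By $(*)$, the map $\psi$ is therefore small. So $W$ is terminal, and its singularities are isolated double points. Since the $E_i$ are disjoint, any two of the planes meet in exactly one point.

**Step 2: no four planes are concurrent.** Suppose $\Pi_1,\dots,\Pi_4$ pass through a point $o$. The tangent cone $Q$ of $W$ at $o$ is a quadric containing them. Thus $Q$ is the cone over a smooth quadric surface, and the four planes belong to one ruling.

The Cartier divisor $W\cap Q$ on $Q$ cannot be supported on planes of one ruling. Choose a point of it outside these four planes. The plane of the other ruling through this point meets $W$ in four distinct lines and a further point. So that plane lies in $W$. It is not one of the $\Pi_i$, since it meets $\Pi_1$ in a line. This contradicts $(*)$.

**Step 3: $n\le4$.** Blowing up $\Pi_1$ gives a small modification of $W$, which is again terminal. It is fibred in cubic surfaces over $\mathbb P^1$, and the generic fibre $\Sigma$ is smooth.

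The closed fibres contain no $\Pi_i$ and correspond to members of $|-K_X|$, so they are integral. Therefore
$$\operatorname{Pic}\Sigma=\operatorname{Cl}(Y)/\mathbb Z(L-E_1).$$
This group has basis $K_\Sigma,\ell_2,\dots,\ell_n$, where $\ell_j$ is the line cut out by $\Pi_j$. In particular $n\le7$. By Tsen's theorem, $\operatorname{Pic}\Sigma$ is the Galois-invariant part of the geometric Picard group.

The lines $\ell_j$ and $\ell_k$ meet exactly when $\Pi_1,\Pi_j,\Pi_k$ are concurrent. By Step 2, each line meets at most one other. Two meeting pairs would be disjoint conics on $\Sigma$. These are linearly equivalent by the Hodge index theorem, contradicting the independence of the $\ell_j$. So $\Pi_1$, and likewise every $\Pi_i$, belongs to at most one concurrent triple.

Suppose $n\ge5$. If $\Pi_1$ belongs to no triple, contract $\ell_2,\dots,\ell_n$. We get a del Pezzo surface of degree $n+2\ge7$ over $\mathbb C(\mathbb P^1)$ whose Picard group is generated by its canonical class. This is impossible: such a surface has Picard rank at least 2, or its canonical class is divisible by 2 or 3.

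So the planes are partitioned into triples, and $n=6$. Say $\ell_2$ meets $\ell_3$. Contracting $\ell_3,\dots,\ell_6$ gives a del Pezzo surface of degree 7 and Picard rank 2. The image of $\ell_2$ is one of its two conic classes, and it is Galois invariant. The Galois action is then trivial and the rank is 3, a contradiction.

**Step 4: the equation of $W$.** In this step $I_i\subset\mathbb C[y]$ denotes the ideal of $\Pi_i$.

*(a) Suppose no three planes are concurrent.* At most two planes pass through any point, and they meet transversally. So the tensor product of the Koszul resolutions $\mathcal O(-2)\to\mathcal O(-1)^2$ of their ideal sheaves resolves the ideal sheaf of $\bigcup\Pi_i$. Its $j$-th term is a sum of copies of $\mathcal O(-n-j)$.

Since $n\le4$, we have $H^j(\mathbb P^4,\mathcal O(4-n-j))=0$ for all $j\ge1$. Hence $G\in I_1\cdots I_n$. That is, $G=f$ for suitable forms $p_\alpha$ of degree $4-n$. Put $c_i=\nabla_if$.

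*(b) Suppose $\Pi_1,\Pi_2,\Pi_3$ pass through a point $o$.* They are cones over three skew lines in $\mathbb P^3$, so we may choose the $x_i$ with $x_1+x_2+x_3=0$. The unique quadric through the three lines is
$$\Delta=x_1^TJx_2=x_2^TJx_3=x_3^TJx_1.$$
The Koszul argument on $\mathbb P^3$ shows that the ideal of the lines agrees with the product of their ideals in degrees at least 3. Thus
$$\mathfrak b:=I_1\cap I_2\cap I_3=(\Delta)+I_1I_2I_3.$$

If $n=4$, then $o\notin\Pi_4$ by Step 2. So $I_4=(z,l)$ for linear forms with $z(o)\ne0$ and $l(o)=0$. The form $l$ vanishes on none of the three lines. Hence $z,l$ is a regular sequence modulo $\mathfrak b$, and $\mathfrak b\cap I_4=\mathfrak bI_4$.

Therefore $G=f+t\Delta$ for a quadric $t$, and $t=\tau\cdot x_4$ if $n=4$. Put $c_i=\nabla_if+tJx_j$ for $(i,j)=(1,2),(2,3),(3,1)$. If $n=4$, put $c_4=\nabla_4f+\Delta\tau$.

In both cases, $G=x_i\cdot c_i$ for every $i$.

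**Step 5: the anticanonical ring.** The anticanonical ring $R$ of $X$ has graded pieces
$$R_k=H^0\big(Y,\ kL+\lfloor k/2\rfloor\textstyle\sum E_i\big).$$
Define a rational section $u_i$ of $2L$ by $u_iJx_i+c_i=0$. Since $W$ is generically smooth along $\Pi_i$, we have $c_i|_{\Pi_i}\ne0$. So $u_i$ has a simple pole along $E_i$ and no other pole. Its leading term is a nonzero section of $(2L+E_i)|_{E_i}=\mathcal O_{E_i}$.

Suppose an element of $R_k$ has a pole of order $m\ge1$ along $E_i$. Its leading term is a section of $\mathcal O_{E_i}(k-2m)$. This term is cancelled by $u_i^m$ times a unique form in $\mathbb C[\Pi_i]$, the polynomial ring on three fixed linear forms complementary to $x_i$. Elements without poles come from the normal quartic $W$. Thus
$$R=\mathbb C[y]/(G)\ \oplus\bigoplus_{i,\ m\ge1}u_i^m\,\mathbb C[\Pi_i].\tag{5.1}$$

The relations of Theorem A that are linear in $u$ are the equations $u_iJx_i+c_i=0$. The others hold in the domain $R$ by (2.1), with the following choices.

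* In case (a), take $(v,v',M)=(u_i,u_j,M_{ij})$.
* In case (b), take $(v,v',M)=(u_i,\,u_j-t,\,M_{ij}+tJ)$. If $n=4$, also take $(u_i,\,u_4,\,M_{i4}+Jx_j\tau^T)$.

These relations imply $G=0$. They also rewrite every $u_ix_{ia}$, and every $u_iu_j$ with $i\neq j$, in terms of lower degree in $u$. So the quotient of $\mathbb C[y,u]$ by them is spanned by the right side of (5.1). It therefore maps isomorphically onto $R$. ∎
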